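\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ph}{\mathrm{Ph}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\limone}{\varprojlim\!{}^1}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{On the Milnor exact sequence and phantom maps\\ for arbitrary CW-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far a map out of a connected CW-complex $X$, of any cardinality,
is determined by its restrictions to the finite subcomplexes. We prove that the
unstable Milnor exact sequence holds for every target with countable homotopy groups:
each compatible family of homotopy classes is realized by a map out of $X$,
and the realizations are classified by a $\limone$ set. Both assertions
fail for uncountable targets.

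For phantom maps no hypothesis on the target is needed. The maps
which are null on all finite subcomplexes are always classified by $\limone$,
and the composite of two of them is null homotopic.
\end{abstract}

\end{frontmatter}


\section{Introduction}

We work in the pointed category. The base point of a CW-complex is a vertex and belongs
to every subcomplex. No bound is placed on the number of cells.

There are two kinds of phantom maps out of a CW-complex $X$ (see \cite{Mc}).
Those of the first kind are null on every skeleton $X_n$. The Milnor exact sequence
of the tower of skeleta identifies them with $\limone[\Sigma X_n,Y]$,
and much of their theory rests on this formula, including Iriye's work \cite{I} on the Gray index
conjecture. Those of the second kind are only required to be null on every finite
subcomplex. In this paper {\it phantom} always means the second kind, and $\Ph(X,Y)\subset[X,Y]$
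denotes the set of their homotopy classes. Our aim is to establish the
Milnor sequence in this setting.

Let $\F(X)$ be the directed set of finite subcomplexes of $X$, and let
\[
\rho:[X,Y]\to\varprojlim_{K\in\F(X)}[K,Y]
\]
be the restriction map, so that $\Ph(X,Y)=\rho^{-1}(*)$.
For an inverse system of groups $G(K)$ over $\F(X)$, we write $x|_K$ for the image
in $G(K)$ of $x\in G(L)$. A {\it cocycle} is a family $g_{KL}\in G(K)$, indexed by the pairs
$K\subset L$, such that
\[
g_{KM}=g_{KL}\cdot g_{LM}|_K\qquad(K\subset L\subset M).
\]
An element $(g_K)$ of $\prod_K G(K)$ sends this cocycle to $(g_K\cdot g_{KL}\cdot(g_L|_K)^{-1})$,
and $\limone G(K)$ is the set of orbits. For a tower this is the definition of
Bousfield and Kan \cite{BK}.

If $X$ is uncountable, then $\F(X)$ has no cofinal sequence, and if $X$ has at least
$\aleph_{\omega}$ cells, then none of the derived functors $\varprojlim\!{}^n$ over $\F(X)$ is zero \cite{Mit}.
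Obstruction theory then presents infinitely many obstructions to the existence of a map with given restrictions,
and infinitely many to its uniqueness. The first ones are not abelian.
\\

\noindent
{\bf Problem 1.1.} {\it Is $\rho$ surjective, and are its fibers described by $\limone$ alone?}
\\

Our main theorem gives a positive answer for every connected domain as soon as the target is countable.
It thus covers all targets of finite type, with no nilpotency hypothesis and no H-structure.
We write $\Map(K,Y)$ for the space of pointed maps.
\\

\noindent
{\bf Theorem 1.2.} {\it Let $X$ be a connected CW-complex and let $Y$ be a space whose homotopy groups
are countable. Then $\rho$ is surjective, and for every map $f:X\to Y$ there is a bijection}
\[
\rho^{-1}(\rho[f])\cong\limone_{K\in\F(X)}\,\pi_1(\Map(K,Y),f|_K).
\]

For example, if $G$ is a connected Lie group, then every compatible family of isomorphism classes of
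principal $G$-bundles over the finite subcomplexes of $X$ comes from a bundle over $X$.
No gluing isomorphisms have to be given.

For the fiber over the constant map the target may be arbitrary.
\\

\noindent
{\bf Theorem 1.3.} {\it Let $X$ be an infinite CW-complex.
\begin{enumerate}
\item[(i)] There is a cofiber sequence
\[
\bigvee_{K\in\F(X)}K\longrightarrow X\overset{\Theta}{\longrightarrow}\bigvee_{K\in\F(X)}\Sigma K
\]
in which the first map is given by the inclusions. In particular, $\Theta$ is a phantom map
through which all phantom maps out of $X$ factor.
\item[(ii)] For every space $Y$ there is a bijection, natural in $Y$,
\[
\Ph(X,Y)\cong\limone_{K\in\F(X)}[\Sigma K,Y].
\]
\end{enumerate}
}

\noindent
{\bf Corollary 1.4.} {\it Let $X$ and $Y$ be CW-complexes, and let $f,f':X\to Y$ and $g,g':Y\to Z$ be maps.
\begin{enumerate}
\item[(i)] If $f$ is phantom and $\rho[g]=\rho[g']$, then $gf\simeq g'f$. If $g$ is phantom and
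$\rho[f]=\rho[f']$, then $gf\simeq gf'$. In particular, the composite of two phantom maps is null homotopic.
\item[(ii)] $\Sigma X$ is the cofiber of a map between two wedges of finite complexes.
\item[(iii)] If $X$ is connected, then all phantom maps out of $X$ are null homotopic if and only if $\Sigma X$ is a
homotopy retract of a wedge of finite complexes.
\end{enumerate}
}

The following cases of Problem 1.1 are classical. Only the first will be used below.
\\

\noindent
{\bf Theorem 1.5.} {\it Let $X$ be a connected CW-complex.
\begin{enumerate}
\item[(i)] If $X$ is countable, then both conclusions of Theorem 1.2 hold for all $Y$ \cite{BK,Mi}.
\item[(ii)] If $Y$ is a group-like H-space, then $\rho$ is surjective \cite{A}.
\item[(iii)] If $Y$ is a profinite completion, then $\rho$ is bijective \cite{S}.
\end{enumerate}
}

Part (iii) underlies the completion approach to $\Ph(X,Y)$ for nilpotent targets of finite type,
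which Ghienne \cite{Gh} uses to study the Gray index of phantom maps of the second kind.
For spectra, the counterparts of Theorem 1.3 and Corollary 1.4 are due to Neeman \cite{N} and to
Christensen and Strickland \cite{CS}, who also credit Ohkawa with the theorem on composites.
In an arbitrary compactly generated pointed $\infty$-category, Gei\ss, P\"utzst\"uck and Ramzi \cite{GPR} prove that
$gf\simeq*$ when each of $f$ and $g$ is an $n$-fold composite of phantom maps for every $n$.

The model for Theorem 1.3(i) and Corollary 1.4 is the universal phantom map $X\to\bigvee\Sigma X_n$
of the first kind, which Gray and McGibbon \cite{GM} obtain from a telescope.
As we recall it, they also describe a map of the second kind with target $\bigvee\Sigma K$, using
a multidirectional telescope of finite subcomplexes, so the form of Theorem 1.3(i) should be credited to them.
A telescope does prove that statement for countable $X$. In general, however, $X$ is not equivalent to any
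such telescope, as our last theorem shows. It also shows that neither the base points nor the countability of $Y$
can be dropped from Theorem 1.2.

By a {\it graph of finite complexes} we mean a space obtained from a disjoint union of finite complexes $V_i$
by attaching cylinders $E_j\times I$ along their ends, where the $E_j$ are finite complexes.
\\

\noindent
{\bf Theorem 1.6.} {\it
\begin{enumerate}
\item[(i)] There are connected complexes $X$ and $Y$, with $Y$ countable, for which the analogue of $\rho$ for
free homotopy classes is not surjective.
\item[(ii)] Let $\Gamma$ be an elementary abelian $2$-group of cardinality $\aleph_2$ and let $X=B\Gamma$.
Each of the two conclusions of Theorem 1.2 fails for some $Y$.
\item[(iii)] The space $B\Gamma$ of {\rm(ii)} is not homotopy equivalent to a graph of finite complexes.
\end{enumerate}
}

Our method comes from module theory. A module over a countable ring
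is the union of a transfinite chain of pure submodules with countable successive quotients, and this bounds
its pure projective dimension (see \cite{GJ}). The direct translation to spaces would ask that each term $A$
of the chain be a retract of $A\cup L$ for all $L\in\F(X)$. It fails for a large torus: adjoining a circle to
an uncountable subtorus forces uncountably many new $2$-cells.
We show that the chain does exist if the retractions are required only after one suspension,
and that this suffices for a non-abelian change of basis at each step.
The surjectivity of $\rho$ also uses the nilpotency of $\pi_1\Map(K,Y)$.

\section{Proof of Theorem 1.3 and Corollary 1.4}

To treat all fibers of $\rho$ at once, we fix a connected countable CW-complex $B$ and a cellular map
$p:X\to B$. Theorem 1.3 needs only the case $B=*$.

A {\it $B$-space} is a space $D$ with a map $B\to D$. The composite $X\to B\to D$ and its
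restrictions are again denoted by $p$. We write $[\ ,\ ]^B$ for homotopy classes under $B$, and $\vee_B$ for the union
along $B$ of complexes containing $B$. Paths are multiplied from left to right. We shall often use that
a homotopy equivalence of CW-complexes which is the identity on a common subcomplex is a homotopy
equivalence relative to that subcomplex.

Let $A$ be a subcomplex of $X$, let $D$ be a CW-complex containing $B$, and let $u:A\to D$ be a cellular map.
To {\it attach a cylinder along $u$} is to
form $D'=D\cup(A\wedge I_+)$, where the end $0$ is glued by $p$ and the end $1$ by $u$.
The cylinder defines a path $c$ from $p$ to $u$ in $\Map(A,D')$.
Let $SA$ be obtained from $B$ by attaching a cylinder along $p:A\to B$. For every $B$-space $D$ put
\[
G(A;D)=\pi_1(\Map(A,D),p)=[SA,D]^B.
\]
If $B=*$, then $SA=\Sigma A$. A homotopy of the attaching map does not change the homotopy type of an
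adjunction space. Hence, if there is a path $h$ from $p$ to $u$ in $\Map(A,D)$, then the loop $c\cdot h^{-1}$ defines a
homotopy equivalence
\begin{equation}
D\vee_BSA\overset{\simeq}{\longrightarrow}D'\quad\text{rel }D. \label{cyl}
\end{equation}
The same holds for any family of cylinders attached simultaneously.

We call a subcomplex $A\subset X$ {\it pure} if for each $L\in\F(X)$ the inclusion $S(L\cap A)\to SA$
extends over $SL$. By the homotopy extension property, it is enough that
the class of the inclusion lie in the image of $G(L;SA)\to G(L\cap A;SA)$, and it is enough to check this
for a cofinal set of $L$. The base point is pure. The union of a chain of pure subcomplexes is pure,
because its intersection with $L$ lies in one member of the chain.
If $A$ is pure, then $SA$ is a retract of $S(A\cup L)=SA\cup SL$, and so
\begin{equation}
G(A\cup L;D)\to G(A;D)\ \text{ is surjective for all $D$ and all $L\in\F(X)$.} \label{onto}
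\end{equation}

We produce pure subcomplexes by a closure argument of L\"owenheim--Skolem type.
\\

\noindent
{\bf Lemma 2.1.} {\it Let $Z$ be a CW-complex and let $\mu$ be an infinite cardinal. Suppose that for each $K\in\F(Z)$
the set $\{L\in\F(Z)\mid L\supset K\}$ carries an equivalence relation $\sim_K$ with countably many classes.
Then each subcomplex $Z_0$ with at most $\mu$ cells lies in a subcomplex $Z'$ with at most $\mu$ cells
such that every $L\in\F(Z)$ is $\sim_{L\cap Z'}$-equivalent to a subcomplex of $Z'$.}
\\

\noindent
{\bf Proof.} Form $Z_{n+1}$ by adding to $Z_n$ one representative of each class of $\sim_K$, for each
$K\in\F(Z_n)$. Then $Z'=\bigcup_nZ_n$ has the required properties. \quad $\Box$
\\

Two counting facts will verify the hypothesis. The finite complexes containing a given finite
complex $K$ fall into countably many homotopy types rel $K$. For each such complex $L$,
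the extensions to $L$ of a given map from $K$ to a countable complex fall into countably many homotopy classes rel $K$.
Both follow by induction on the number of cells, since a countable complex has countable homotopy groups.
\\

\noindent
{\bf Lemma 2.2.} {\it Let $A\subset A_0\subset X$, where $A$ is pure and $A_0$ has countably many cells outside $A$.
Then there is a pure subcomplex $A'\supset A_0$ with countably many cells outside $A$.}
\\

\noindent
{\bf Proof.} For a subcomplex $T\supset A$, let $\overline{T}$ be obtained by gluing $T$ to $B$ along $p|_A$.
The complexes $\overline{T}$ are exactly the subcomplexes of $\overline{X}$ which contain $B$, and $p$ induces
a retraction $\bar p:\overline{X}\to B$. For finite subcomplexes of $\overline{X}$, put $F\sim_KF'$ if there is a
homotopy equivalence $r:F\to F'$ rel $K$ with $\bar pr\simeq\bar p$ rel $K$. There are countably many classes.
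Lemma 2.1, applied to $\overline{A_0}$, gives a countable subcomplex $\overline{A'}$. We show that $A'$ is pure.

Let $L_0\in\F(X)$, and let $F$ be a finite subcomplex of $\overline{A\cup L_0}$ containing the image of $L_0$.
There is a map $r:F\to\overline{A'}$ which is the identity on $F\cap\overline{A'}$ and satisfies
$\bar pr\simeq\bar p$ rel $F\cap\overline{A'}$. Choose $L'\in\F(A')$ with $L'\supset L_0\cap A'$ and
$r(F)\subset\overline{A\cup L'}$. Put $L=L_0\cup L'$, so that $L\cap A'=L'$.
Extended by the identity, $r$ becomes a retraction
\[
r:\overline{A\cup L}\to\overline{A\cup L'},
\]
and there is a homotopy $\lambda$ from $\bar p$ to $\bar pr$ rel $\overline{A\cup L'}$.

Let $D$ be a $B$-space. For $T\supset A$, the fiber $M(T)$ of the fibration $\Map(T,D)\to\Map(A,D)$ over $p$
is the space of maps $\overline{T}\to D$ under $B$. A loop $x$ in $M(A\cup L')$ based at $p$ is
homotopic to the restriction of the loop $\lambda\cdot(x\circ r)\cdot\lambda^{-1}$ in $M(A\cup L)$. Thus
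\begin{equation}
\pi_1(M(A\cup L),p)\to\pi_1(M(A\cup L'),p)\ \text{ is surjective.} \label{relonto}
\end{equation}

Now let $\gamma\in G(A\cup L';D)$. By (\ref{onto}) there is $\alpha\in G(A\cup L;D)$ with $\alpha|_A=\gamma|_A$.
The element $(\alpha|_{A\cup L'})^{-1}\gamma$ is trivial on $A$, so it comes from $\pi_1(M(A\cup L'),p)$.
By (\ref{relonto}) it is the restriction of some $\beta\in G(A\cup L;D)$, and then $\alpha\beta$ restricts to $\gamma$.
Take $D=SA'$ and let $\gamma$ be the class of the inclusion. Then $(\alpha\beta)|_L$ restricts to the class of
$SL'\to SA'$. The complexes $L$ are cofinal, so $A'$ is pure. \quad $\Box$
\\

For a subcomplex $A$, let $C(A)$ be obtained from $B\vee A$ by attaching a cylinder along the
inclusion of each $K\in\F(A)$, and let $c_K$ be the corresponding path. A map $C(A)\to D$ under $B$ consists of a map
$f:A\to D$ and, for each $K\in\F(A)$, a path from $p$ to $f|_K$ in $\Map(K,D)$.
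Note that $C(A)$ is connected and $C(*)=B$.
\\

\noindent
{\bf Proposition 2.3.} {\it If $X$ is infinite and $A\subset X$ is pure, then there is a homotopy equivalence
\[
C(A)\vee_B\bigvee_{L\in\F(X)\setminus\F(A)}SL\ \overset{\simeq}{\longrightarrow}\ C(X)\quad\text{rel }C(A),
\]
where the large wedge is also taken along $B$. In particular, $C(A)$ is a retract of $C(X)$.}
\\

\noindent
{\bf Proof.} The last assertion follows from the first, since $B$ is a retract of each $SL$.

Suppose first that $X\neq A$ has only countably many cells outside $A$. Put $R=C(A)$.
We choose finite subcomplexes $L_1\subsetneq L_2\subsetneq\cdots$, with $L_1\not\subset A$ and $X=A\cup\bigcup_nL_n$, and maps
\[
r_n:SL_n\to SK_{n+1},\qquad\text{where }K_n=L_n\cap A,
\]
which extend the inclusions of $SK_n$. This is possible by induction: purity gives a map $SL_n\to SA$,
its image lies in $SK$ for some $K\in\F(A)$, and we take $L_{n+1}\supset K$.
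Precomposition with $r_n$ is a function
\[
r_n^*:G(K_{n+1};D)\to G(L_n;D),\qquad r_n^*(x)|_{K_n}=x|_{K_n}.
\]
It is natural in $D$, although it need not be a homomorphism.

Let $D_n\subset C(X)$ be the union of $R$, $L_n$ and the cylinders on $L_1,\dots,L_n$, and put $D_{\infty}=\bigcup_nD_n$.
Define
\begin{align*}
s_n&=c_{L_n}|_{K_n}\cdot c_{K_n}^{-1}&&\in G(K_n;D_n),\\
b_n&=c_{L_n}\cdot(c_{L_{n+1}}|_{L_n})^{-1}&&\in G(L_n;D_{n+1}),\\
w_n&=c_{K_{n+1}}|_{K_n}\cdot c_{K_n}^{-1}&&\in G(K_n;R),\\
e_n&=b_n\cdot r_n^*(s_{n+1})&&\in G(L_n;D_{n+1}).
\end{align*}
In $G(K_n;D_{n+1})$ we have
\begin{equation}
s_n=b_n|_{K_n}\cdot s_{n+1}|_{K_n}\cdot w_n=e_n|_{K_n}\cdot w_n. \label{rel}
\end{equation}

The union of $R$ and the cylinder on $L_n$ deformation retracts onto the union of $R$ and the part of this
cylinder lying over $K_n$. Apply (\ref{cyl}) to this part, and then to the cylinders on $L_{n-1},\dots,L_1$ in turn.
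We see that $s_n,b_1,\dots,b_{n-1}$ define a homotopy equivalence
\[
R\vee_BSK_n\vee_BSL_1\vee_B\cdots\vee_BSL_{n-1}\to D_n\quad\text{rel }R.
\]
So a map out of $D_n$ which is given on $R$ is determined, up to homotopy rel $R$, by the images of these $n$ elements,
and the images may be prescribed arbitrarily.

Put $E_n=R\vee_BSL_1\vee_B\cdots\vee_BSL_n$ and $E_{\infty}=\bigcup_nE_n$. Let $\varepsilon_i\in G(L_i;E_i)$ be the class of
the inclusion of $SL_i$, and put $\sigma_i=\varepsilon_i|_{K_i}\cdot w_i$. We define maps
$\varphi:E_{\infty}\to D_{\infty}$, with $\varphi(E_n)\subset D_{n+1}$, and $\psi_n:D_n\to E_n$. They are the identity on $R$, and
\[
\varphi(\varepsilon_i)=e_i,\qquad\psi_n(s_n)=\sigma_n,\qquad
\psi_n(b_i)=\varepsilon_i\cdot r_i^*(\sigma_{i+1})^{-1}\quad(i<n).
\]
The first equality in (\ref{rel}) and downward induction give $\psi_n(s_i)=\sigma_i$ for all $i\leq n$.
Hence $\psi_{n+1}(e_i)=\varepsilon_i$ for $i\leq n$, so $\psi_{n+1}\varphi:E_n\to E_{n+1}$ is homotopic to the inclusion.
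By (\ref{rel}) we also have $\varphi(\sigma_i)=s_i$. Therefore
\[
\varphi\psi_n(s_n)=s_n,\qquad\varphi\psi_n(b_i)=e_i\cdot r_i^*(s_{i+1})^{-1}=b_i\quad(i<n),
\]
so $\varphi\psi_n:D_n\to D_{n+1}$ is homotopic to the inclusion as well. It follows that $\varphi$ is bijective
on homotopy groups. The complexes are connected, so $\varphi$ is a homotopy equivalence.

The complex $C(X)$ is obtained from $D_{\infty}$ by attaching the cylinders on the remaining $L\in\F(X)\setminus\F(A)$.
By (\ref{cyl}), we only have to show that each inclusion $L\to D_{\infty}$ is homotopic to $p$.
After enlarging $L$ we may assume that $L=F\cup L_n$, where $F\in\F(A)$ contains $K_{n+1}$. Then $F\cap L_n=K_n$. Put
\[
x=c_F|_{K_{n+1}}\cdot(c_{L_{n+1}}|_{K_{n+1}})^{-1}\in G(K_{n+1};D_{\infty}).
\]
The path $r_n^*(x)\cdot c_{L_{n+1}}|_{L_n}$ joins $p$ to the inclusion of $L_n$, and its restriction to $K_n$ is homotopic
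to $c_F|_{K_n}$ with fixed end points. By the homotopy extension property we can make the two restrictions equal.
This path and $c_F$ then combine to give the required homotopy on $L$. This settles the countable case.

In general, Lemma 2.2 gives a well-ordered strictly increasing chain of pure subcomplexes $X_{\alpha}$ from $X_0=A$ to $X$,
with unions at the limit ordinals, such that each $X_{\alpha+1}$ is infinite and has countably many cells
outside $X_{\alpha}$. We construct the equivalences for the pairs $(X_{\alpha},A)$ by transfinite induction, each extending the
previous ones. At a successor we apply the countable case to $(X_{\alpha+1},X_{\alpha})$. At a limit
$\alpha$ we have $C(X_{\alpha})=\bigcup_{\beta<\alpha}C(X_{\beta})$, and the union of the maps already constructed is bijective on
homotopy groups by compactness. \quad $\Box$
\\

\noindent
{\bf Proposition 2.4.} {\it For every $B$-space $Y$ there is a bijection, natural in $Y$,}
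\[
\kappa:\rho^{-1}(\rho[p])\to\limone_{K\in\F(X)}G(K;Y).
\]

\noindent
{\bf Proof.} If $\rho[f]=\rho[p]$, choose paths $h_K$ from $p$ to $f|_K$, and let $\kappa[f]$ be the class of the cocycle
\begin{equation}
g_{KL}=h_K\cdot(h_L|_K)^{-1}. \label{cocycle}
\end{equation}
As the paths vary, this cocycle runs through exactly one orbit, and the orbit depends only on the homotopy class of $f$.
For finite $X$ both sides of $\kappa$ are single points, so let $X$ be infinite.

The pair $(f,(h_K))$ is a map $C(X)\to Y$ under $B$, and (\ref{cocycle}) defines a function from $[C(X),Y]^B$ to the set of cocycles.
It suffices to show that this function is bijective. Indeed, $\kappa$ is then surjective. If
$\kappa[f]=\kappa[f']$, we can choose paths for $f$ and $f'$ which give the same cocycle. The two maps out of $C(X)$ are then homotopic,
and so $f\simeq f'$.

Let $L\in\F(X)$. The union of $B$ and the cylinder on $L$ deformation retracts onto $B$. By (\ref{cyl}), the loops
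$c_K\cdot(c_L|_K)^{-1}$ therefore identify $C(L)$, up to homotopy rel $B$, with the wedge along $B$ of the $SK$ with $K\subsetneq L$.
A cocycle on $\F(L)$ is determined by its components $g_{KL}$ with $K\subsetneq L$, and these are arbitrary.
So $[C(L),Y]^B$ is the set of cocycles on $\F(L)$, and our function is the restriction map
\[
[C(X),Y]^B\to\varprojlim_{L\in\F(X)}[C(L),Y]^B.
\]
The $C(L)$ are cofinal among the subcomplexes of $C(X)$ which contain $B$ and have finitely many other cells. The limit over
all such subcomplexes is a homotopy functor of complexes under $B$. By Proposition 2.3 with $A=*$, we may thus replace $C(X)$ by
the wedge along $B$ of all the $SK$. For this wedge both sides are $\prod_KG(K;Y)$. \quad $\Box$
\\

\noindent
{\bf Proof of Theorem 1.3.} Take $B=*$. Then $C(X)$ is the mapping cone of $\bigvee K\to X$, and $G(K;Y)=[\Sigma K,Y]$.
Part (i) is Proposition 2.3 with $A=*$, and part (ii) is Proposition 2.4. \quad $\Box$
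\\

\noindent
{\bf Proof of Corollary 1.4.} Everything is trivial for finite $X$, so let $X$ be infinite.
Let $U=\bigvee_{K\in\F(X)}K$, and let $W$ be the target of $\Theta$.

(i) If $f$ is phantom, then $f\simeq u\Theta$ for some $u:W\to Y$. The maps $gu$ and $g'u$ are homotopic on each
summand of $W$, so $gf\simeq g'f$.

Now let $g$ be phantom. Choose paths $h_K$ from $*$ to $gf|_K$ and $\lambda_K$ from $f|_K$ to $f'|_K$.
The loop $\lambda_K\cdot(\lambda_L|_K)^{-1}$ takes its values in a finite subcomplex of $Y$, so its image under $g$ is null homotopic.
Hence the paths $h_K\cdot(g\circ\lambda_K)$ for $gf'$ give the same cocycle as the paths $h_K$ for $gf$. Since $\kappa$ is injective,
$gf\simeq gf'$.

(ii) The cofiber sequence of Theorem 1.3 continues as $W\to\Sigma U\to\Sigma X$.

(iii) Both conditions are homotopy invariant, so we may assume that $X$ has one vertex.
If $\Theta\simeq*$, then its cofiber $\Sigma U$ is equivalent to $W\vee\Sigma X$.
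Conversely, let $\Sigma X$ be a homotopy retract of a wedge of finite complexes. Each summand maps into some $\Sigma K$, so
$\Sigma U\to\Sigma X$ has a homotopy section. The resulting map $W\vee\Sigma X\to\Sigma U$ is a homology isomorphism of simply connected
complexes. Thus $W\to\Sigma U$ has a left homotopy inverse. As its composite with $\Theta$ is null, so is $\Theta$. \quad $\Box$

\section{Proof of Theorem 1.2}

By CW-approximation we may assume that $Y$ is a connected countable CW-complex. For a cellular map $f:X\to Y$,
Proposition 2.4 with $B=Y$ and $p=f$ describes the fiber through $[f]$. It remains to prove that $\rho$ is surjective.
Both sides of $\rho$ are homotopy functors of $X$. So we may assume that $X$ has one vertex, and then all
its subcomplexes are connected.

Fix a compatible family $\xi=(\xi_K)$. A map $f:A\to Y$ on a subcomplex {\it realizes} $\xi$ if $[f|_K]=\xi_K$ for all $K\in\F(A)$.
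We call $A$ {\it $\xi$-closed} if for every $L\in\F(X)$ there are $K\in\F(A)$ and a map $r:L\to K$ which is the identity on
$L\cap A$ and satisfies $\xi_K\circ r=\xi_L$. The union of a chain of $\xi$-closed subcomplexes is $\xi$-closed.

Put $L\sim_KL'$ if there is a homotopy equivalence $r:L\to L'$ rel $K$ with $\xi_{L'}\circ r=\xi_L$.
Since each $[L,Y]$ is countable, there are countably many classes. By Lemma 2.1, every infinite subcomplex lies in a $\xi$-closed
subcomplex with the same number of cells.

The equation $\xi_K\circ r=\xi_L$ does not provide a homotopy rel $L\cap A$. The next lemma overcomes this.
\\

\noindent
{\bf Lemma 3.1.} {\it Let $A\subset A'\subset X$, where $A$ is $\xi$-closed, and let $f:A'\to Y$ be a cellular map which realizes $\xi$.
Then $A$ is pure in $A'$ with respect to $B=Y$ and $p=f$.}
\\

We postpone the proof of the lemma, and show by induction on the number $\mu$ of cells of $X$ that $\xi$ can be realized.
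For countable $X$ this is Theorem 1.5(i).

Let $\mu$ be uncountable. Write $X$ as the union of an increasing chain $(X_{\alpha})_{\alpha<\mu}$ of infinite $\xi$-closed subcomplexes,
with unions at the limit ordinals, in which $X_{\alpha}$ has at most $\max(|\alpha|,\aleph_0)<\mu$ cells.
By the induction hypothesis, $\xi$ is realized by a cellular map $f_{\alpha}$ on each $X_{\alpha}$.
We replace these maps by realizations $g_{\alpha}:X_{\alpha}\to Y$ which extend one another.

Put $g_0=f_0$, and take unions at limit ordinals. Suppose that $g_{\alpha}$ has been constructed, and apply Section 2 to $X_{\alpha+1}$ with
$B=Y$ and $p=f_{\alpha+1}$. The map $g_{\alpha}$ is homotopic to $p$ on each finite subcomplex of $X_{\alpha}$, so it extends to a map
$C(X_{\alpha})\to Y$ under $B$. By Lemma 3.1 and Proposition 2.3, $C(X_{\alpha})$ is a retract of $C(X_{\alpha+1})$.
Let $g_{\alpha+1}$ be the composite
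\[
X_{\alpha+1}\to C(X_{\alpha+1})\to C(X_{\alpha})\to Y.
\]
It extends $g_{\alpha}$. The cylinders show that it is homotopic to $p$ on each finite subcomplex, so it realizes $\xi$.
The union of the $g_{\alpha}$ realizes $\xi$ on $X$, and Theorem 1.2 follows. \quad $\Box$
\\

\noindent
{\bf Proof of Lemma 3.1.} We use the following fact \cite[Theorem II.2.5]{HMR}: if $K$ is a connected finite complex and $D$ is a
connected CW-complex, then each component of the pointed mapping space $\Map(K,D)$ is a nilpotent space.
In particular, its fundamental group is nilpotent. No condition on $\pi_1(D)$ is needed.

Let $L\in\F(A')$ and put $K_0=L\cap A$. As $A$ is $\xi$-closed, we can choose finite subcomplexes
$K_0\subset K_1\subset\cdots$ of $A$ and maps
\[
r_i:L\cup K_i\to K_{i+1},\qquad r_i|_{K_i}=\mathrm{id},\qquad fr_i\simeq f|_{L\cup K_i}.
\]
Put $D=SA$. The group $\Pi=G(K_0;D)$ is nilpotent; let $\Pi=\Pi_1\supset\Pi_2\supset\cdots$ be its lower central series.
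Let $H$ and $N_i$ be the images in $\Pi$ of $G(L;D)$ and $G(K_i;D)$. We claim that
\begin{equation}
N_i\subset H\,\Pi_{i+1}\qquad(i\geq0). \label{nil}
\end{equation}

This is clear for $i=0$. Assume it for $i$, and choose a path $\lambda$ from $p$ to $pr_i$ in $\Map(L\cup K_i,D)$.
Since $r_i$ is the identity on $K_i$, the path $\lambda|_{K_i}$ is a loop. So $h=\lambda|_{K_0}$ belongs to $N_i$.
For $x\in G(K_{i+1};D)$, the loop $\lambda\cdot(x\circ r_i)\cdot\lambda^{-1}$ is defined on $L\cup K_i$ and restricts to
$h\cdot x|_{K_0}\cdot h^{-1}$. Hence $N_{i+1}\subset h^{-1}Hh$. By (\ref{nil}) we can write $h=h'z$ with $h'\in H$ and $z\in\Pi_{i+1}$. Then
\[
N_{i+1}\subset z^{-1}Hz\subset H\,\Pi_{i+2},
\]
which proves the claim.

It follows that $N_i\subset H$ for large $i$. The class of the inclusion $SK_0\to SA$ belongs to every $N_i$, hence to $H$.
This is the condition for purity. \quad $\Box$

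\section{Proof of Theorem 1.6}

We use the bar construction for classifying spaces. If $\Gamma$ is locally finite, then each finite subcomplex of $B\Gamma$ lies in
$B\Delta$ for some finite subgroup $\Delta$. The following lemma is essentially known (see \cite{Ho,O}), and we include its short proof.
\\

\noindent
{\bf Lemma 4.1.} {\it If $\Gamma$ is an elementary abelian $2$-group of cardinality $\aleph_n$, then $H^{n+1}(\Gamma;M)\neq0$
for some $\Q\Gamma$-module $M$.}
\\

\noindent
{\bf Proof.} We first show that $H^i(\Gamma;F)=0$ for $i\leq n$ and all free $\Q\Gamma$-modules $F$.
For $n=0$ this holds because $\Gamma$ is infinite. For $n>0$, write $\Gamma=\Gamma_0\times\Gamma_1$ with $|\Gamma_0|=\aleph_{n-1}$.
By induction and the Hochschild--Serre spectral sequence, $H^i(\Gamma;F)=0$ for $i<n$ and
$H^n(\Gamma;F)=H^n(\Gamma_0;F)^{\Gamma_1}$. Write $F=\bigoplus_{\gamma\in\Gamma_1}\gamma F_0$ with $F_0$ free over $\Q\Gamma_0$.
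A cocycle on $\Gamma_0$ takes at most $\aleph_{n-1}$ values. So each $u\in H^n(\Gamma_0;F)$ lies in a summand
$H^n(\Gamma_0;\bigoplus_{\gamma\in T}\gamma F_0)$ with $|T|\leq\aleph_{n-1}$. There is $\gamma\in\Gamma_1$ with $\gamma T\cap T=\emptyset$,
and then $\gamma u=u$ forces $u=0$.

If $i\leq n$ and $H^{i+1}(\Gamma;-)$ vanishes on all $\Q\Gamma$-modules, then $H^i(\Gamma;-)$ is right exact, and so it vanishes too.
As $H^0(\Gamma;\Q)\neq0$, the lemma follows. \quad $\Box$
\\

\noindent
{\bf Proof of Theorem 1.6.} (i) We use infinite symmetric groups, as Heller \cite{H} does in a related example.
Let $\mathrm{Sym}(T)$ be the group of finitely supported permutations of a set $T$.
Take $T$ uncountable, $X=B\mathrm{Sym}(T)$ and $Y=B\mathrm{Sym}(\N)$. Each $K\in\F(X)$ lies in $B\mathrm{Sym}(T_0)$ for a finite $T_0\subset T$,
and an injection $T_0\to\N$ gives a map $K\to Y$. Different injections give conjugate homomorphisms, so we obtain a compatible family
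of free homotopy classes. A map $X\to Y$ with these restrictions would send essential loops to essential loops. It would thus embed
an uncountable group in a countable one.

(ii) By Lemma 4.1 there are a $\Q\Gamma$-module $M$ and a class $0\neq u\in H^3(\Gamma;M)$.
For every finite subgroup $\Delta$ we have $H^i(\Delta;M)=0$ for $i>0$.

Let $Y_1$ be the two-stage Postnikov system with $\pi_1=\Gamma$, $\pi_2=M$ and $k$-invariant $u$.
By obstruction theory, for each finite $\Delta$ there is exactly one homotopy class $B\Delta\to Y_1$ which induces the inclusion on $\pi_1$.
These classes define an element of $\varprojlim[K,Y_1]$. A map $X\to Y_1$ realizing it would induce the identity on $\pi_1$, and this is impossible
since $u\neq0$. So $\rho$ is not surjective.

Let $Y_2=E\Gamma\times_{\Gamma}K(M,3)$, and let $f:X\to Y_2$ be the zero section. For a subcomplex $A$, the classes in $[A,Y_2]$ which agree with
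$f$ on $\pi_1$ correspond to the elements of $H^3(A;M)$, and
\[
\pi_1(\Map(A,Y_2),f|_A)\cong H^2(A;M).
\]
Thus $u$ gives a class different from $[f]$ in the same fiber of $\rho$. On the other hand, $H^2(K;M)=0$ whenever $K$ is a skeleton of dimension
at least $3$ of some $B\Delta$. These $K$ are cofinal in $\F(X)$, so the $\limone$ set is a single point.

(iii) Suppose that $X$ is equivalent to a graph of finite complexes $V_i$, $E_j$. Then there is an exact sequence
\[
\prod_jH^1(E_j;N)\to H^2(\Gamma;N)\to\prod_iH^2(V_i;N),
\]
natural in the $\Q\Gamma$-module $N$. Embed $M$ in an injective module $J$. The class $u$ is the coboundary of some
$v\in H^2(\Gamma;J/M)$. Each $V_i$ and each $E_j$ maps into some $B\Delta$ with $\Delta$ finite. So $v$ vanishes on every $V_i$, and comes from
$\prod_jH^1(E_j;J/M)$. Moreover, $J\to J/M$ splits over each $\Delta$, so $H^1(E_j;J)\to H^1(E_j;J/M)$ is surjective.
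Hence $v$ comes from $H^2(\Gamma;J)=0$, which contradicts $u\neq0$. \quad $\Box$

\end{document}
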